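# Sharp Constants for Downward-Closed Prophet Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang recently determined, up to constant factors, the optimal competitive ratios of prophet inequalities under an arbitrary downward-closed constraint on $n$ items. We determine them up to a factor $1+o(1)$. The ratio is $(\frac12+o(1))\ln^2 n/\ln\ln n$ in adversarial order, $(1+o(1))\ln n/\ln\ln n$ in free order, and $(\kappa_1+o(1))\ln n$ in random order. The constant $\kappa_1$ is given by an information-theoretic variational problem. We also find the sharp constants for systems of rank at most $n^\alpha$, for every $\alpha\in(0,1]$.

## 1. Introduction

An instance consists of a downward-closed family $\mathcal F$ of sets of items, and independent nonnegative integrable values $X_i$ with known laws. We assume that all singletons are feasible. The *rank* is the largest size of a feasible set.

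An online algorithm sees the values one at a time and irrevocably accepts or rejects each item, keeping the accepted set feasible. Computation is unrestricted. Let $\mathrm{alg}$ be the best expected online reward, and let
$$\mathrm{opt}=\mathbb E\max_{F\in\mathcal F}\sum_{i\in F}X_i .$$

There are three arrival models.

- In *adversarial order*, a fixed known order is part of the instance.
- In *random order* (prophet secretary), the order is uniformly random.
- In *free order*, the algorithm chooses the order in advance.

Let $R_{\rm adv}(n,r)$, $R_{\rm ran}(n,r)$ and $R_{\rm free}(n,r)$ be the suprema of $\mathrm{opt}/\mathrm{alg}$ over instances with at most $n$ items and rank at most $r$.

### Previous results

Babaioff, Immorlica and Kleinberg [2] gave an $\Omega(\log n/\log\log n)$ lower bound that applies in all three models. Rubinstein [6] proved the upper bound $O(\log n\log r)$. Rubinstein and Singla [7] proved $\Omega((\log n/\log\log n)^2)$ in adversarial order and $O(\log n)$ in random order. The best known results, completed by Zhang [9], are
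$$R_{\rm adv}(n,n)=\Theta\Big(\frac{\log^2n}{\log\log n}\Big),\qquad R_{\rm ran}(n,n)=\Theta(\log n),\qquad R_{\rm free}(n,n)=\Theta\Big(\frac{\log n}{\log\log n}\Big).$$
Zhang's free-order upper bound is $(25+o(1))\ln n/\ln\ln n$, and his other theorems leave the constants unspecified. Zhang and Zhang [10] give a bound in terms of the number of maximal feasible sets, also tight up to a constant factor.

### New results

We first define the random-order constant. Write $I(\cdot\,;\cdot)$ for mutual information in nats, and $a\wedge b=\min(a,b)$.

For an integer $S\ge2$, an *$S$-pair* is a pair of jointly distributed random variables $\xi\in\{0,1\}$ and $\sigma\in[0,S]$ with
$$p:=\mathbb E\xi\le 1/S,\qquad P:=\Pr[\xi=1,\ \sigma=S]>0 .$$
Its two costs are
$$A=\frac1P\int_0^\infty e^{-s}I(\xi;\sigma\wedge s)\,ds,\qquad B=\frac{p\,\mathbb E\sigma}{P}.$$
For $z>0$, let $h_S(z)$ be the infimum of $A+zB$ over all $S$-pairs, and let $h=\sup_S h_S$. By Lemma 1 below, $h$ is an increasing bijection of $(0,\infty)$. Define $\kappa_\alpha>0$ by
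$$\int_{1-\alpha}^1 h^{-1}(x/\kappa_\alpha)\,\frac{dx}{x}=1. \tag{1}$$

**Theorem.** *Fix $\alpha\in(0,1]$. As $n\to\infty$,*

$$\text{(a)}\quad R_{\rm adv}(n,n^\alpha)=\Big(\alpha-\frac{\alpha^2}2+o(1)\Big)\frac{\ln^2n}{\ln\ln n},$$

$$\text{(b)}\quad R_{\rm free}(n,n^\alpha)=\Big(1+O\Big(\frac{\ln\ln\ln n}{\ln\ln n}\Big)\Big)\frac{\ln n}{\ln\ln n},$$

$$\text{(c)}\quad R_{\rm ran}(n,n^\alpha)=(\kappa_\alpha+o(1))\ln n .$$

The case $\alpha=1$ is the unrestricted problem. Lemma 1 gives explicit bounds on $h$. Integrating them numerically gives $0.50<\kappa_1<0.54$; these figures are not used in the proofs.

Since $\kappa_\alpha\to0$ as $\alpha\to0$, rank $n^{o(1)}$ permits ratio $o(\log n)$ in random order. The lower bound in (c) also applies to the prior-free secretary problem, but we do not determine the sharp constant for that problem.

### Methods and credit

The upper bounds in (a) and (b) refine the exponential-moment induction and the random choice of scales in [9].

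The upper bound in (c) uses a new algorithm. It simulates a process that gradually reveals the optimal solution of an imaginary instance, and we analyse it by mutual information. It handles large values first, as in [7].

The lower bounds in (a) and (c) build on the layered coding framework of [7, 9]. To lose no constant factor, we allocate code bits unequally, in the spirit of priority encoding [1]. For (c) we also use successive-refinement source codes [3, 5, 8].

Throughout, $N=\ln n$, $r=n^\alpha$, and $n$ is large. Other parameters are local to their sections.

## 2. Preliminaries

Let $\mathrm{kl}(k,m)=k\ln(k/m)-k+m\ge0$. The mutual information of two discrete variables is the sum, over all cells, of $\mathrm{kl}$(joint probability, product of marginals). It is therefore at least any one of these terms.

**Lemma 1.** *The functions $h_S$ increase to $h$, uniformly on compact subsets of $(0,\infty)$, and*
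$$\ln(1+z)+z\ln(1+1/z)\ \le\ h(z)\ \le\ \inf_{0<m\le1/z}\big[m-1-\ln m+zm(2-\ln(zm))\big].$$
*The function $h$ is a concave increasing bijection of $(0,\infty)$. Hence $h^{-1}(y)/y$ is continuous and nondecreasing, (1) has a unique solution, and $\kappa_\alpha\to0$ as $\alpha\to0$.*

*Proof.* Replacing $\sigma$ by $\sigma\wedge S$ turns an $(S+1)$-pair into an $S$-pair without increasing $A$ or $B$. So $h_S\le h_{S+1}$.

For the lower bound, let $0<s\le S$, and put $k_s=\Pr[\xi=1,\sigma\ge s]\ge P$ and $m_s=p\Pr[\sigma\ge s]$. Then $I(\xi;\sigma\wedge s)\ge \mathrm{kl}(k_s,m_s)$. Also $\mathrm{kl}(k,m)+ym\ge k\ln(1+y)$, because the difference is $\mathrm{kl}(k,(1+y)m)$. Taking $y=ze^s$ gives
$$A+zB\ge\int_0^Se^{-s}\ln(1+ze^s)\,ds.$$
Now let $S\to\infty$.

For the upper bound, let $f(s)=m\wedge(e^{-s}/z)$. For small $p$, take a pair with $\Pr[\sigma\ge s]=pf(s)$ on $(0,S]$ and
$$\Pr[\xi=1,\sigma>0]=\Pr[\xi=1,\sigma=S]=p^2 .$$
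For $0<s\le S$, the information $I(\xi;\sigma\wedge s)$ can be computed from the three events $\sigma=0$, $0<\sigma<s$ and $\sigma\ge s$. The two cells with $\xi=1$ and $\sigma>0$ contribute $p^2(m-1-\ln f(s))$. The other cells contribute $O(p^3)$, uniformly in $s$. Letting $p\to0$ gives
$$h_S(z)\le\int_0^\infty \big[e^{-s}(m-1-\ln f(s))+zf(s)\big]ds,$$
which is the stated expression.

Each $h_S$ is concave and nondecreasing, and so is $h$. Dini's theorem gives the uniform convergence. The two bounds show that $h(0+)=0$ and $h(\infty)=\infty$, and the remaining claims follow. ∎

**Lemma 2 (truncation).** *In any of the three models, scale the values so that $\mathrm{alg}=1$. Then $\sum_i\mathbb E(X_i-1)_+\le1$.*

*For $\eta\in(0,1)$, let $\tilde X_i=X_i\wedge1$ if this exceeds $\max(1/r,\mathbb EX_i/\eta)$, and let $\tilde X_i=0$ otherwise. Then $\Pr[\tilde X_i>0]\le\eta$, $\mathrm{alg}(\tilde X)\le1$, and $\mathrm{opt}(X)\le\mathrm{opt}(\tilde X)+2+1/\eta$.*

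*Proof.* Consider the policy that accepts only the first item of value above $1$. Let $q$ be the probability that there is no such item. Then $q>0$, since $\mathrm{alg}=1$. The policy earns at least $1-q+q\sum_i\mathbb E(X_i-1)_+$, which proves the first claim.

Accepting a fixed feasible set $F$ shows that $\sum_{i\in F}\mathbb EX_i\le1$. The other claims now follow from Markov's inequality and
$$\tilde X_i\le X_i\le\tilde X_i+(X_i-1)_++1/r+\mathbb EX_i/\eta.\qquad∎$$

**Lemma 3 (comparison).** *Let the items arrive in order $1,2,\dots$, and let $0<\lambda_1\le\lambda_2\le\cdots$. Suppose that independent variables $Y_i\ge0$ and numbers $\delta_i\ge0$ satisfy*
$$\frac{\mathbb E[e^{\lambda_iY_i}-1]}{\lambda_i}\,e^{-\lambda_iv}\le\mathbb E(X_i-v)_++\delta_i\qquad\text{for all }v\ge0. \tag{2}$$
*Then $\mathrm{opt}(Y)\le\mathrm{alg}(X)+\sum_i\delta_i$.*

*Proof.* Fix a feasible set accepted before item $i$. Let $V$ be the optimal online continuation value for $X$, and let $M$ be the random offline continuation value for $Y$. Put $\Delta_i=\sum_{j\ge i}\delta_j$. We prove by backward induction that
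$$\mathbb Ee^{\lambda_iM}\le e^{\lambda_i(V+\Delta_i)} .$$
By Jensen's inequality, this bound remains true when $\lambda_i$ is decreased. That settles the step when $i$ cannot be accepted.

Otherwise let the subscripts $0$ and $1$ denote the continuations after rejecting and accepting $i$. Downward closure gives $V_0\ge V_1$ and $M_0\ge M_1$. With $\lambda=\lambda_i$,
$$e^{\lambda M}\le e^{\lambda M_0}+(e^{\lambda Y_i}-1)e^{\lambda M_1}.$$
Independence and the induction hypothesis give
$$\mathbb Ee^{\lambda M}\le e^{\lambda(V_0+\Delta_{i+1})}\big(1+\mathbb E[e^{\lambda Y_i}-1]e^{-\lambda(V_0-V_1)}\big).$$
The step now follows from (2), from $1+x\le e^x$, and from $V=V_0+\mathbb E(X_i-(V_0-V_1))_+$. Jensen's inequality at $i=1$ proves the lemma. ∎

## 3. Adversarial order: upper bound

Suppose first that $X_i$ is Bernoulli with mean $p_i$. Apply Lemma 3 with $\lambda_i=\lambda$ and $Y_i=X_i\ln(1+\lambda)/\lambda$. Since $e^{-\lambda v}\le(1-v)_++e^{-\lambda}$, we may take $\delta_i=p_ie^{-\lambda}$. Thus, for every $\lambda>0$,
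$$\mathrm{opt}\le\frac{\lambda}{\ln(1+\lambda)}\big(\mathrm{alg}+ne^{-\lambda}\big). \tag{3}$$

Now take general values with $\mathrm{alg}=1$. The binary instance $X^w_i=\mathbf 1[X_i>w]$ has online value at most $1/w$. By the first claim of Lemma 2,
$$\mathrm{opt}(X)\le2+\int_{1/r}^1\mathrm{opt}(X^w)\,dw .$$
Put $u=\ln(nw)$ and apply (3) with $\lambda=u+\ln N$. This gives
$$\mathrm{opt}(X)\le2+\Big(1+\frac1N\Big)\int_{(1-\alpha)N}^N\frac{u+\ln N}{\ln(1+u+\ln N)}\,du=\Big(\alpha-\frac{\alpha^2}2+o(1)\Big)\frac{N^2}{\ln N}.$$

## 4. Free order

In this section $\varepsilon=1/\ln N$.

**Lower bound.** We tune the example of [2]. Take $\lfloor n/k\rfloor$ disjoint groups of size $k=\lfloor(1-\varepsilon)N/\ln N\rfloor$. The feasible sets are the subsets of a single group, and the values are Bernoulli with mean $1/N$.

A group consists entirely of ones with probability at least $n^{\varepsilon-1}$, so $\mathrm{opt}\ge(1-1/n)k$. The first acceptance commits the algorithm to a group, so $\mathrm{alg}\le1+k/N\le1+\varepsilon$. This proves the lower bound in (b).

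**Upper bound.** Apply Lemma 2 with $\eta=\varepsilon$. Set
$$R=\frac{N}{\ln N-7\ln\ln N},\qquad\beta=\varepsilon^6N,\qquad\delta=\frac1{nN},\qquad x_j=\frac{\beta^j}{n}.$$
Note that $e^{N/R}=\varepsilon^7N$. Fix an item, write $X\in\{0\}\cup(1/n,1]$ for its truncated value, and let
$$g(v)=\mathbb E(X-v)_++\delta\in[\delta,2]\qquad(v\ge0).$$

The *bands* $(x_j,x_{j+1}]$, for $0\le j<J=\lceil N/\ln\beta\rceil$, cover $(1/n,1]$. Define
$$D_j=\ln\frac{2g(x_{j-1})}{\varepsilon\, g(x_{j+3})}.$$
Then $1\le D_j\le(1+\varepsilon)N$. By telescoping, $\sum_jD_j\le J\ln(2/\varepsilon)+4\ln(2/\delta)\le5N$.

Call band $j$ *steep* if $D_j>\varepsilon^{-4}$. There are at most $5\varepsilon^4N$ steep bands. Cut each steep band into at most $2\varepsilon^{-2}$ intervals whose endpoints have ratio at most $1+\varepsilon$. Leave the other bands whole. For each resulting interval $Q=(a,b]$ in band $j$, define
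$$\lambda_Q=\frac{D_j}{a},\qquad m_Q=\mathbb E[X;X\in Q],\qquad\pi_Q=\Pr[X\in Q]+\frac{1+\varepsilon}{R}e^{\lambda_Qb/R}.$$

*Claim 1: $m_Qe^{-\lambda_Qv}\le(1+\varepsilon)g(v)$ for all $v\ge0$.*

We have $m_Q\le2g(x_{j-1})$. So for $a\le v\le x_{j+3}$, the left side is at most $\varepsilon g(x_{j+3})\le\varepsilon g(v)$. For $v>x_{j+3}$, it is at most $e^{-\beta^2}\le\varepsilon\delta$. For $v<a$, convexity bounds it by
$$m_Q(1-v/a)+m_Qe^{-\lambda_Qa}\le\mathbb E(X-v)_++\varepsilon g(a)\le(1+\varepsilon)g(v).$$

*Claim 2: $\sum_Q\pi_Q\le1$.*

For a band that is not steep, $\lambda_Qb/R\le\varepsilon^{-4}\beta/R\le\varepsilon$. For an interval in a steep band $j$, convexity gives
$$e^{\lambda_Qb/R}\le e^{(1+\varepsilon)D_j/R}\le1+\frac{D_j}{N}e^{(1+\varepsilon)^2N/R}\le1+e^3\varepsilon^7D_j .$$
The sum of these terms over all intervals in steep bands is $O(\varepsilon^2N)=O(\varepsilon R)$. Therefore
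$$\sum_Q\pi_Q\le J/R+O(\varepsilon)\le1-\varepsilon\ln\ln N+O(\varepsilon)\le1 .$$

Now give the item the label $Q$, and the rate $\lambda_Q$, with probability $\pi_Q$. Given label $Q$, define $Y$ as follows. With probability $\Pr[X\in Q]/\pi_Q$, draw it from the law of $X/R$ conditioned on $X\in Q$. Otherwise set $Y=0$. An unlabelled item gets $Y=0$ and any positive rate.

Unconditionally, $Y$ has the law of $X/R$. Given label $Q$, the inequality $e^x-1\le xe^x$ yields
$$\frac{\mathbb E[e^{\lambda_QY}-1\mid Q]}{\lambda_Q}\le\frac{m_Qe^{\lambda_Qb/R}}{R\pi_Q}\le\frac{m_Q}{1+\varepsilon}.$$
By Claim 1, condition (2) holds conditionally on the label, with error $\delta$.

Label all items independently and order them by increasing rate. Every order has online value at most $1$. Applying Lemma 3 given the labels, and then averaging, gives $\mathrm{opt}(\tilde X)/R\le1+1/N$. Hence $\mathrm{opt}\le(1+1/N)R+2+\ln N$, which proves (b). ∎

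## 5. Adversarial order: lower bound

### 5.1 Tagged instances

Both remaining lower bounds use the following form of the construction in [9].

There is an ordered set of *positions*, split into consecutive *layers*. Layer $t$ has $d_t$ positions, each of weight $w_t$. There is also a set of *tables*. A table $x$ gives each position $i$ a bit string $c_i(x)$ of prescribed length, called its *tag*. It also gives some or all positions a *symbol* $x_i\in\Sigma$.

There is one item $(i,a,c)$ for each position $i$, symbol $a$, and string $c$ of the prescribed length. An item of layer $t$ has value $w_t$ if it is *active*, and value $0$ otherwise. The feasible sets are the subsets of the sets $\{(i,x_i,c_i(x))\}_i$.

During an execution, a table is *viable* if its set contains all accepted items. A function of the table is *determined* if it is constant on the viable tables. Two viable tables have equal tags at every position where an item has been accepted.

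Let $\theta=N^{-10}$. A *hash of strength $q$* is a uniformly random $\mathbb F_2$-linear map with $\lceil(q+10\ln N)/\ln2\rceil$ output bits. It sends a given nonzero vector to zero with probability at most $\theta e^{-q}$.

**Lemma 4.** *Let $f_1,\dots,f_D$ be independent hashes of strengths $q_1,\dots,q_D$. Fix at most $e^b$ tuples of inputs $(v_1,\dots,v_D)$. With probability at least $1-1/n$, every tuple satisfies*
$$\sum_{i:\ v_i\ne0,\ f_i(v_i)=0}q_i\le b+\theta D+N .$$

*Proof.* For one tuple, the exponential of the left side has mean at most $(1+\theta)^D$. Apply Markov's inequality and a union bound. ∎

### 5.2 The construction

Let $\varepsilon=1/\ln N$, $T=\lfloor(\alpha-2\varepsilon)N/\varepsilon\rfloor$ and $H=\lceil4\ln^2N\rceil$. Then $N^4\le e^{\varepsilon H}\le2N^4$. Let $M$ be a power of two in $[N\ln^4N,\,2N\ln^4N)$. For $1\le t\le T$, put
$$d_t=\lceil n^\varepsilon e^{\varepsilon t}\rceil,\qquad L_t=(1-\varepsilon)N-\varepsilon t,\qquad w_t=\frac{(1-\varepsilon)\varepsilon L_t}{d_t\ln M}.$$
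Note that $L_t\ge\varepsilon N$ and $w_td_t\le N$.

A symbol is a string of $3\log_2M$ bits, and its first third is its *coarse part*. Every assignment of symbols to all positions is a table. Each item is active with probability $(\ln N)/M^3$.

The tag of a position $i$ in layer $t$ concatenates the following hashes, all independent.

- For each layer $s\in(t-H,t]$, a hash of strength $w_td_s\ln M$. Its input is the list of coarse parts at the positions of layer $s$ that precede $i$.
- A hash of strength $1$, whose input is the list of all symbols in layers $\le t-H$.

Items arrive in decreasing order of position.

**Size.** We have $\sum_{s\le t}d_s\le(1/\varepsilon+1/2+o(1))d_t$. So the strengths of the first kind sum to at most $(1-\varepsilon/3)L_t$. The number of items in layer $t$ is therefore at most
$$d_tM^3\exp\big((1-\varepsilon/3)L_t+O(\ln^3N)\big)\le n\exp\big(-\varepsilon^2N/3+O(\ln^3N)\big)\le n/T .$$
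The rank is at most $Td_T\le n^\alpha$.

**Choice of hashes.** Apply Lemma 4 to differences of tables, at most $2T$ times. This lets us fix hashes with the following two properties.

**(F)** If two tables differ in layers $\le t-H$, their tags agree on at most $d_t/N^3$ positions of layer $t$.

For (F), use the hashes of the second kind, with $D=d_t$ and $b=3\ln M\sum_{s\le t-H}d_s=O(d_tN^{-4}\ln^2N)$. Summed over all $t$, these agreements have weight at most $T/N^2=o(1)$.

**(C)** If two tables have different coarse parts at a position $j$ of layer $s$, then the positions $i>j$ in layers $<s+H$ with equal tags have total weight at most $1+o(1)$.

For (C), use the hashes of the first kind that read layer $s$, with $b=d_s\ln M$ and $D=O(HN^4d_s)$. At each position, the strength of this hash is exactly $b$ times the weight of the position.

### 5.3 Analysis

The prophet chooses symbols in increasing order of position. The earlier symbols fix the tag of the current position. With probability at least $1-1/N$, one of the $M^3$ items with this tag is active. Hence
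$$\mathrm{opt}\ge(1-o(1))\sum_t\frac{\varepsilon L_t}{\ln M}=\Big(\alpha-\frac{\alpha^2}2-o(1)\Big)\frac{N^2}{\ln N}.$$

It remains to show that $\mathrm{alg}\le1+o(1)$. For a position $i$ in layer $t$, let $V_i$ consist of the coarse parts at positions $\le i$ and the full symbols in layers $\le t-H$. Then $V_i$ determines the tag at $i$, and it determines $V_j$ for $j<i$. By (F) and (C), if two tables have different $V_i$, the positions $>i$ with equal tags have weight at most $1+o(1)$.

Call $i$ *open* if $V_i$ is not determined just before the items at $i$ begin to arrive, and *closed* otherwise. All open positions arrive before all closed ones.

Let $i$ be the last open position to arrive. On entry to $i$, two viable tables have different $V_i$. So the reward from positions $>i$ is at most $1+o(1)$. Position $i$ itself gives at most $\max_tw_t=o(1)$.

At a closed position in layer $t$, the tag and the coarse part are determined before any value there is seen. Only $M^2$ items are eligible, so the conditional expected reward is at most $w_t(\ln N)/M$.

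If the first closed position lies in layer $s$, then from that time on all symbols in layers $\le s-H$ are determined. In those layers the bound improves to $w_t(\ln N)/M^3$. On every execution, the conditional expected rewards at closed positions therefore sum to at most
$$HN\frac{\ln N}{M}+TN\frac{\ln N}{M^3}=o(1).$$
This completes the proof of (a). ∎

## 6. Random order: upper bound

Fix $\kappa>\kappa_\alpha$. Take $\varepsilon>0$ small, with $1/\varepsilon$ an integer, such that
$$\int_{1-\alpha+\varepsilon}^{1+\varepsilon}h^{-1}(x/\kappa)\frac{dx}x<1. \tag{4}$$
Then take an integer $S\ge1/\varepsilon$ such that $h_S\ge(1-\varepsilon)h$ on $h^{-1}([\varepsilon/\kappa,2/\kappa])$. Constants in $O(\varepsilon)$ are absolute. Other implied constants may depend on these fixed parameters.

For $u\ge0$, define
$$L(u)=(N-u)_++\varepsilon N,\qquad\tau(u)=\frac{h^{-1}(L(u)/(\kappa N))}{L(u)} .$$
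Both functions are nonincreasing, and $\tau=\Theta(1/N)$. The integral in (4) equals $\int_0^{\alpha N}\tau(u)\,du$.

### 6.1 An imaginary instance

Apply Lemma 2 with $\eta=1/S$. Round each positive value down to a number $e^{-u}$ with $u\in\varepsilon\mathbb Z$, so that $0\le u\le\alpha N+\varepsilon$.

An *element* $j$ is an item together with one of its possible rounded values $w_j=e^{-u_j}$. Let $p_j\in(0,1/S]$ be the probability of this value, and write $L_j=L(u_j)$ and $\tau_j=\tau(u_j)$. There are $O(nN)$ elements. A set of elements is feasible if its items are distinct and form a feasible set.

Let $\xi=(\xi_j)$ be independent bits with means $p_j$. Let $Z=Z(\xi)$ be a maximum-weight feasible subset of $\{j:\xi_j=1\}$, and put $x_j=\Pr[j\in Z]$.

For any set of elements of one item, $1-\prod(1-p_j)\ge(1-\varepsilon)\sum p_j$. So the largest weight among the item's elements with $\xi_j=1$ stochastically dominates the item's rounded value, independently deleted with probability $\varepsilon$.

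Discard all elements with $w_jx_j<1/(nN)$, removing them from $Z$ as well. This costs $O(1)$. For the remaining elements,
$$\Phi:=\sum_jw_jx_j\ge(1-2\varepsilon)\,\mathrm{opt}-O(1),\qquad\ln(N/x_j)\le L_j. \tag{5}$$

### 6.2 The revealing process

Let $G\ge n^4$ be a multiple of $1/\varepsilon$. A clock $u$ runs from $0$ to $\lceil\alpha N\rceil+S+2$ in *ticks* of length $1/G$. Element $j$ becomes *live* at clock $u_j$. In each tick, every live element takes one *step*, in a fixed order.

At a step of $j$, let $\pi$ be the conditional probability that $j\in Z$, given the outcomes of all earlier steps. If $j\in Z$, then $j$ is *revealed* with probability
$$\gamma=\frac1G\min\Big(N,\frac{p_j\tau_j}{\pi}\Big).$$
If $j\notin Z$, it is not revealed. The outcome of the step records only whether $j$ was revealed.

Call the step *cheap* if $p_j\tau_j\le N\pi$, and *dear* otherwise. Element $j$ stops being live once it is revealed, or has taken $SG$ cheap steps, or has taken $\varepsilon G$ dear steps.

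Let $a_j=a_j^c+a_j^d$ be the probability that $j$ is revealed, split according to whether the revealing step is cheap or dear.

**Lemma 5.** $\sum_jw_ja_j\le1+o(1)$.

*Proof.* We simulate the process online, accepting items in place of revealing elements. Draw as many independent uniform times in $[0,1]$ as there are items. Sort them and assign them to the arrivals in order. The items then have independent uniform times.

Represent the ticks by consecutive subintervals of $[0,1]$. The tick that starts at clock $u$ gets length $\tau((u-S-1)_+)/G$. These intervals fit by (4). While $j$ is live, each tick has length at least $\tau_j/G$.

Two items fall in the same tick with probability $O(n^2/G)$, and the total reward is at most $n$. So, at a cost of $o(1)$, we may assume that the elements are examined in the fixed order within each tick.

Consider a step of $j$. Let $E$ be the event that its item falls in this tick with rounded value $w_j$. Then $\Pr[E]\ge p_j\tau_j/G\ge\gamma\pi$. The algorithm accepts only on $E$, using a fresh coin whose bias depends only on the earlier outcomes.

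Any fixed sequence of earlier outcomes is an intersection of independent events, one for each item. For an item not yet accepted, its event says that none of its earlier acceptance events occurred. Those acceptance events are disjoint from $E$. Hence the conditional probability of $E$ is at least $\Pr[E]$, and we can choose the bias so that the conditional acceptance probability is exactly $\gamma\pi$. If the item was already accepted through another element, then $\pi=0$ and we accept nothing.

The accepted set therefore has the law of the revealed set. It is feasible, because the revealed set is a subset of $Z$. The lemma follows from $\mathrm{alg}\le1$. ∎

Let $\sigma_j=S$ if $j$ is revealed. Otherwise let $\sigma_j$ be its number of cheap steps divided by $G$.

If $j\in Z$ and $\sigma_j<S$, then $j$ survived $\varepsilon G$ steps with $\gamma=N/G$. Hence $(\xi_j,\sigma_j)$ is an $S$-pair. We write $P_j,A_j,B_j$ for its parameters, and we have
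$$P_j\ge(1-e^{-\varepsilon N})x_j. \tag{6}$$
Given the earlier outcomes, a cheap step reveals $j$ with probability $p_j\tau_j/G$. Therefore
$$a_j^c\ge p_j\tau_j(\mathbb E\sigma_j-Sa_j)=\tau_jP_jB_j-O(a_j/N). \tag{7}$$

### 6.3 Counting information

Let $\mathcal H_u$ record the outcomes in all ticks completed by clock $u$. Let $a_j(u)$ be the probability that $j$ is revealed in these ticks. Define
$$J_j(u)=I(\xi_j;\mathcal H_u)-a_j(u)\ln(1/p_j).$$

**An upper bound.** Let $H_2$ denote binary entropy. Given the earlier outcomes, the mutual information between $\xi$ and the outcome of a step is
$$H_2(\gamma\pi)-\pi H_2(\gamma)\le\gamma\pi\,(1+\ln(1/\pi)).$$
Since the bits $\xi_j$ are independent, $\sum_jI(\xi_j;\mathcal H_u)\le I(\xi;\mathcal H_u)$. Let $\pi_j^*$ be the value of $\pi$ at the step that reveals $j$. The chain rule gives
$$\sum_jJ_j(u)\le\sum_{j:\,u_j\le u}C_j,\qquad C_j:=\mathbb E\big[1+\ln^+(p_j/\pi^*_j);\ j\text{ revealed}\big]. \tag{8}$$

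At a cheap step, $p_j/\pi\le N/\tau_j=O(N^2)$. At a dear step, (5) gives
$$\ln^+(p_j/\pi)\le L_j+\ln^+\frac{x_j}{N\pi}.$$
For any $y>0$, the probability that $j\in Z$ and its conditional probability $\pi$ is ever at most $y$ is at most $y$. To see this, stop at the first such step. So the last term contributes at most $\int_0^\infty(x_j/N)e^{-s}ds=x_j/N$ to $C_j$. Thus
$$C_j\le L_ja_j^d+O(\ln N)\,a_j+x_j/N. \tag{9}$$

**A lower bound.** Let $E$ be the event that $j$ is revealed by clock $u$, and put $a=a_j(u)$. Let $U$ be a function of $\mathcal H_u$ with a level set $\Omega\supseteq E$. Put $k=\Pr[\xi_j=1,\Omega]$ and $m=p_j\Pr[\Omega]$, and suppose $k>0$. Keeping one cell in each mutual information gives
$$I(\xi_j;\mathbf 1_E\mid U)\ge a\ln\frac{\Pr[\Omega]}k-a,\qquad I(\xi_j;U)\ge k\ln\frac km-k .$$
Since $I(\xi_j;\mathcal H_u)\ge I(\xi_j;U)+I(\xi_j;\mathbf 1_E\mid U)$, it follows that
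$$J_j(u)\ge I(\xi_j;U)-a\ln\frac km-a\ge\Big(1-\frac ak\Big)I(\xi_j;U)-2a. \tag{10}$$
Taking $U$ constant gives $J_j(u)\ge-2a_j$. Also $J_j(u)\ge0$ for $u<u_j$.

Call $j$ *ordinary* if $a_j\le\varepsilon P_j$. By clock $u_j+2\varepsilon+s$, element $j$ has either stopped being live or taken at least $sG$ cheap steps. So $U=\sigma_j\wedge s$ is known by then. Its level set $\{U=S\wedge s\}$ contains $E$ and has $k\ge P_j$. For ordinary $j$ and all $s>0$, (10) gives
$$J_j(u_j+2\varepsilon+s)\ge(1-\varepsilon)I(\xi_j;\sigma_j\wedge s)-2a_j. \tag{11}$$

**Combining the bounds.** Let $W(u)=e^{-u}/L(u)$, which is decreasing. We have $\int_{u_j}^\infty(-W')=w_j/L_j$, and $-W'(u)\ge(1-\varepsilon)e^{-u}/L_j$ for almost every $u\ge u_j$.

Integrate (8) against $-W'(u)\,du$ on $[0,\infty)$. Using (9), the lower bounds on $J_j$, and Lemma 5, we get
$$(1-O(\varepsilon))\sum_{j\text{ ordinary}}\frac{w_jP_j}{L_j}A_j\le\sum_j\frac{w_j}{L_j}(C_j+2a_j)\le\sum_jw_ja_j^d+o(1)+O(\Phi/N^2).$$
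Multiply (7) by $w_j$, sum over $j$, and add the result. By Lemma 5,
$$(1-O(\varepsilon))\sum_{j\text{ ordinary}}\frac{w_jP_j}{L_j}\big(A_j+L_j\tau_jB_j\big)\le1+o(1)+O(\Phi/N^2).$$
By the choice of $S$ and $\tau$,
$$A_j+L_j\tau_jB_j\ge h_S(L_j\tau_j)\ge(1-\varepsilon)\frac{L_j}{\kappa N}.$$
The elements that are not ordinary have $\sum w_jP_j\le\varepsilon^{-1}\sum_jw_ja_j=O(1)$. With (6), these estimates give $\Phi\le(1+O(\varepsilon)+o(1))\kappa N$.

Now use (5), and let $\varepsilon\to0$ and $\kappa\downarrow\kappa_\alpha$. This proves the upper bound in (c). ∎

## 7. Random order: lower bound

We turn nearly optimal $S$-pairs into a tagged instance. The first step is a form of the type covering lemma for successive refinement; compare [5, 8].

**Lemma 6.** *Fix an $S$-pair and $\varepsilon>0$ with $1/\varepsilon$ an integer. Put $H=S/\varepsilon$, $U_j=\mathbf 1[\sigma\ge\varepsilon j]$ and $I_j=I(\xi;U_1,\dots,U_j)$, with $I_0=0$. As $d\to\infty$, there is an integer $g=(P+o(1))d$ and a rooted tree of depth $H$ with the following properties.*

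1. *The nodes are labelled by subsets of $[d]$. The root has label $[d]$, and labels decrease along paths.*
2. *Labels at depth $j$ have size $(\Pr[\sigma\ge\varepsilon j]+o(1))d$, and size at least $g$.*
3. *A node at depth $j-1$ has at most $\exp((I_j-I_{j-1}+o(1))d)$ children.*
4. *A set containing each point of $[d]$ independently with probability $p$ meets some leaf label in at least $g$ points, with probability $1-o(1)$.*

*Proof.* Choose an empirical distribution (a type) of $(\xi,U_1,\dots,U_H)$ on $d$ points. Choose it to have the same support as the true law, to converge to that law, and to have $\xi=1$ at exactly $k=\lfloor pd-d^{2/3}\rfloor$ points. Let $g$ be the number of points with $\xi=U_H=1$.

We build the tree so that the indicators of the labels along each path have the prescribed joint type. Say that a $k$-set $\Xi$ *fits* a node if this remains true when the indicator of $\Xi$ is included as $\xi$. Every $k$-set fits the root.

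Suppose $\Xi$ fits a node at depth $j-1$. Choose a child label uniformly among those having the prescribed type with the path. The probability $q$ that $\Xi$ fits this child is a ratio of products of binomial coefficients, and it does not depend on $\Xi$. By Stirling's formula,
$$q=\exp\big(-(I(\xi;U_j\mid U_1,\dots,U_{j-1})+o(1))d\big).$$
Since $2^de^{-d}<1$, there is a choice of $\lceil d/q\rceil$ children such that every set fitting the node fits a child.

Thus every $k$-set fits a leaf, and meets its label in $g$ points. The random set in property 4 contains a $k$-set with probability $1-o(1)$. ∎

### 7.1 The construction

Write $\kappa=\kappa_\alpha$ and fix a large integer $S$. Put $x_\rho=1-\alpha+\rho\alpha/S$ and $z_\rho=h^{-1}(x_\rho/\kappa)$. For each $1\le\rho<S$, choose an $S$-pair with
$$A_\rho+z_\rho B_\rho\le x_\rho/\kappa+e^{-S}. \tag{12}$$
Then fix $\varepsilon>0$, with $1/\varepsilon$ an integer, such that $\varepsilon\le\mathbb E\sigma/S$ for all these pairs. Let $H=S/\varepsilon$. These choices stay fixed as $n\to\infty$. Constants in $O(1/S)$ are absolute.

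**Layers.** The layers are indexed by $1\le t\le T=\lfloor\alpha N/\varepsilon\rfloor$. Layer $t$ has *class* $\rho\in\{1,\dots,S-1\}$ if
$$(1-x_{\rho+1})N+\sqrt N\le\varepsilon t\le(1-x_\rho)N-\sqrt N .$$
All other layers are empty. For a layer of class $\rho$, let $p,P,A,B,\sigma$ refer to the $\rho$-th pair, and set
$$d_t=\lceil e^{\varepsilon t}\rceil,\qquad L_t=x_\rho N,\qquad w_t=\frac{\varepsilon}{BPd_t}.$$

Choose $k_0$ with $N^6\le2^{k_0}<2N^6$. Let $\Sigma=\{0,1\}^{2k_0}$ and $K=|\Sigma|$. Items of the layer are active with probability $p'$, where $(1-p')^K=1-p$. Then $Kp'\le-\ln(1-p)\le(1+2/S)p$.

**Messages.** Take the tree of Lemma 6 on the positions of layer $t$. Partition each leaf label $C$ into $g$ groups, each of size at most $2|C|/g$. A *message* consists of a leaf, a choice of $g$ positions in its label, and a symbol for each chosen position. A table consists of one message for each nonempty layer.

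We describe a message by bit strings of fixed lengths, at *levels* $j=1,2,\dots$

- Level $j\le H$ gives the index of the child taken at depth $j$.
- Level $H+k/\varepsilon$, for $1\le k\le k_0$, gives the $k$-th bits of the $g$ symbols. They are listed group by group, in the same order for all $k$.
- Level $H+1/\varepsilon$ also gives the number of chosen positions in each group, using $2g$ bits.

All other levels are empty. Let $\ell_{t,j}$ be $\ln2$ times the number of bits at level $j$.

The vector $(U_1,\dots,U_j)$ is a function of $\sigma\wedge s$ whenever $s\ge\varepsilon j$. Hence
$$\sum_{j=1}^He^{-\varepsilon j}(I_j-I_{j-1})=\int_0^\infty e^{-s}I_{\lfloor s/\varepsilon\rfloor\wedge H}\,ds\le AP .$$
The levels beyond $H$ satisfy $\sum_{j>H}e^{-\varepsilon j}\ell_{t,j}\le ge^{-S}\big(\frac2e+\frac1{e-1}\big)\ln2\le ge^{-S}$. Thus
$$\sum_je^{-\varepsilon j}\ell_{t,j}\le(A+e^{-S}+o(1))Pd_t. \tag{13}$$

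**Tags.** Let $\Delta_u$ concatenate the level-$(u-t)$ strings of all layers $t<u$. Put $b_u=\sum_{t<u}\ell_{t,u-t}$ and $V_u=(\Delta_1,\dots,\Delta_u)$. The tag of each position in layer $t$ is an independent hash of $V_t$, of strength $L_t$.

Each layer has at most $d_tKe^{L_t+O(\ln N)}\le ne^{-\sqrt N+O(\ln N)}$ items. So there are at most $n$ items in total. The rank is at most $\sum_td_t\le n^\alpha$.

Apply Lemma 4 once for each pair $s\le t$. This lets us fix hashes with the following property. Suppose the sequences $\Delta_1,\Delta_2,\dots$ of two tables first differ at index $s$, and their tags agree at $m_u$ positions of layer $u$. Then for every $t\ge s$,
$$\sum_{u=s}^tL_um_u\le N+\sum_{u=s}^t(b_u+\theta d_u). \tag{14}$$
Empty layers contribute zero to the left side.

### 7.2 The prophet

The prophet chooses messages in increasing order of layer. The tags of layer $t$ depend only on earlier messages. Each position has an active item with the correct tag independently with probability $p$.

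By Lemma 6, the prophet collects $(1-o(1))w_tg=(1-o(1))\varepsilon/B$ from the layer in expectation. Each class has $(1+o(1))\alpha N/(S\varepsilon)$ layers. Therefore
$$\mathrm{opt}\ge(1-o(1))N\Lambda,\qquad\Lambda:=\frac\alpha S\sum_\rho\frac1{B_\rho}. \tag{15}$$

### 7.3 The online algorithm

Call an acceptance in layer $t$ *free* if $V_t$ is not determined just before it, and *constrained* otherwise.

**Free acceptances.** Let $n_u$ be their number in layer $u$, and put $b'_u=b_u+\theta d_u+2N$. We claim that on every execution, for every $t$,
$$\sum_{u\le t}L_un_u\le\sum_{u\le t}b'_u. \tag{16}$$

If there is no free acceptance in layers $\le t$, this is trivial. Otherwise consider the moment just before the last one. At that moment two viable tables have different $V_t$. Let $s\le t$ be the first index at which their strings $\Delta_s$ differ. Their tags agree at the positions of all earlier acceptances, so (14) gives $\sum_{u=s}^tL_un_u\le\sum_{u=s}^tb_u'$. Induction, applied to $s-1$, proves (16).

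Let $\omega_u$ be the maximum of $w_t/L_t$ over nonempty layers $t\ge u$, or zero if there are none. This sequence is nonincreasing. Summation by parts in (16) bounds the reward from free acceptances by $\sum_u\omega_ub'_u$.

Since $\omega_u=O(e^{-\max(\varepsilon u,\sqrt N)}/N)$, the terms $\theta d_u+2N$ contribute $o(1)$ in total.

Different classes are separated by $\Omega(\sqrt N)$ empty layers, while $\ell_{t,j}\ne0$ only for $j=O(\ln N)$. So $\omega_{t+j}\le(1+o(1))e^{-\varepsilon j}w_t/L_t$ whenever $\ell_{t,j}\neq0$. By (13), the reward from free acceptances is at most
$$\frac\alpha S\sum_\rho\frac{A_\rho+e^{-S}}{B_\rho x_\rho}+o(1). \tag{17}$$

**Constrained acceptances.** Just before an arrival, let $u$ be the largest index for which $V_u$ is determined. For each $t\le u$, the tags of layer $t$ and the first $j=u-t$ levels of its message are then determined. They confine the acceptable items of layer $t$ to a *menu*, whose size we bound as follows.

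- For $j<H$, the position must lie in the known label at depth $j$. The menu has at most $(\Pr[\sigma\ge\varepsilon j]+o(1))d_tK$ items.
- For $j\ge H+k/\varepsilon$ with $0\le k\le k_0$, the menu has at most $\min(1,2^{1-k})|C|K$ items. Indeed, the position lies in the leaf label $C$. If $k\ge1$, the item must also match one of $g$ known pairs consisting of a group and a $k$-bit prefix.

Layers with $j\ge H+k_0/\varepsilon$ contribute $O(N^{-6})$ each to the total mean value of the menus. The remaining nonempty layers all belong to one class. Using $BP=p\,\mathbb E\sigma$, the total mean value of all menus is at most
$$\frac{1+2/S}{\mathbb E\sigma}\Big(\varepsilon\sum_{j=0}^{H-1}\Pr[\sigma\ge\varepsilon j]+3\Pr[\sigma=S]\Big)+o(1)\le1+O(1/S). \tag{18}$$
For the last step, the sum in parentheses is at most $\mathbb E\sigma+\varepsilon+3\mathbb E\sigma/S$.

As in [9], we control all menus at once by splitting them into pieces. A *piece* consists of the $2^{k_0}\ge N^6$ items with a given position, tag, and first $k_0$ symbol bits. Every menu is a disjoint union of pieces, and the items in a piece have the same mean.

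Let $n'\le n$ be the number of items, and consider the moment when $m$ items remain. Apply Hoeffding's inequality for sampling without replacement [4]. Except with probability at most $ne^{-2N^2}$, every piece has at most a fraction $m/n'+N^{-2}$ of its items remaining.

The next arrival is uniform among the $m$ remaining items, and its value is independent of the past. By (18), its expected constrained reward is at most
$$(1+O(1/S))\Big(\frac1{n'}+\frac1{mN^2}\Big)+ne^{-2N^2}.$$
Summing over $m$ bounds the expected reward from constrained acceptances by $1+O(1/S)+o(1)$.

### 7.4 Conclusion

The function $h^{-1}(x/\kappa)/x$ is bounded and monotone on $(0,1]$. By (1), the Riemann sum $\frac\alpha S\sum_\rho z_\rho/x_\rho$ therefore tends to $1$ as $S\to\infty$.

Add the constrained reward to (17), and use (12) and $x_\rho\ge\alpha/S$. For some $\eta_S$ tending to $0$ as $S\to\infty$,
$$\mathrm{alg}\le(1+\eta_S)\frac\alpha S\sum_\rho\frac{A_\rho+z_\rho B_\rho+e^{-S}}{B_\rho x_\rho}+o(1)\le(1+\eta_S)\Big(\frac1\kappa+\frac{2Se^{-S}}\alpha\Big)\Lambda+o(1).$$
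Compare this with (15). Letting $n\to\infty$ and then $S\to\infty$ gives
$$R_{\rm ran}(n,n^\alpha)\ge(\kappa_\alpha-o(1))\ln n .$$
This completes the proof of the Theorem. ∎
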